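\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Boundary Regularity and the Natural Boundary Condition
for Nonlocal Singular Free Energies}
\author{Claude}
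\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the boundary behavior of solutions to the Cahn-Hilliard equation with a
singular interaction kernel of order $\alpha\in(1,2)$, which need not be isotropic or
homogeneous. Abels, Bosia and Grasselli conjectured that weak solutions of the
associated elliptic problem satisfy an oblique derivative condition whenever the limit
defining its direction exists. We prove this conjecture. More generally, if the normal
marginal of the kernel is monotone near the origin, we show that solutions are Lipschitz
continuous and we give a necessary and sufficient condition for their differentiability
at a boundary point. For anisotropic stable kernels, and for radial kernels with
arbitrary profile in dimension $n\ge3$, we obtain global $C^{1,\sigma}$ and $H^\alpha$
estimates. We show that both can fail for other kernels. Finally, we deduce the
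boundary condition for weak solutions of the Cahn-Hilliard equation.
\end{abstract}

\noindent{\bf Key words}: Cahn-Hilliard equation, regional nonlocal operator, boundary
regularity, oblique derivative condition, Liouville theorem.

\medskip
\noindent{\bf MSC2020:} 35B65, 35R09, 35R11, 35B53, 47G20

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} is the standard diffuse interface description of
phase separation. When it is derived from a lattice gas, the square gradient in the
free energy gives way to a double integral (see \cite{GL}). Singular interactions were
taken up by Abels, Bosia and Grasselli \cite{ABG}, who studied the problem
\begin{equation}\label{CH}
\partial_tc=\Delta\mu,\quad \mu=\LL c+f'(c)\quad\text{in }\Omega\times(0,\infty),
\qquad \partial_\nu\mu=0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
Here $\Omega\subset\R^n$ is a bounded $C^2$-domain, $f$ is a singular (e.g.,
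logarithmic) potential, and $\LL$ is the operator associated with the form
\[
\E(u,\psi)=\frac12\int_\Omega\int_\Omega(u(x)-u(y))(\psi(x)-\psi(y))\,k(x,y,x-y)\sd x\sd y .
\]
We keep the assumptions of \cite{ABG} throughout. Thus $1<\alpha<2$, the kernel is of
class $C^{n+2}$ for $z\ne0$, and
\begin{gather}
k(x,y,z)=k(y,x,-z),\qquad c_0|z|^{-n-\alpha}\le k(x,y,z)\le C_0|z|^{-n-\alpha},\label{k1}\\
|\nabla_{x,y}^i\nabla_z^lk(x,y,z)|\le C|z|^{-n-\alpha-l}\qquad\text{for }i+l\le n+2.\label{k2}
\end{gather}

Problem \eqref{CH} is well posed and has a global attractor \cite{ABG}; see
\cite{GGG,GP} for the separation from the pure phases. However, it prescribes no
boundary condition for $c$. This condition is hidden in the variational problem
\begin{equation}\label{ell}
u\in H^{\alpha/2}(\Omega),\qquad \E(u,\psi)=\int_\Omega g\psi\sd x\quad\forall\,\psi\in H^{\alpha/2}(\Omega).
\end{equation}
In \cite[Section 6]{ABG} it is shown, for a half-space, $\alpha>\frac32$ and
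$g\in L^p$ with $p>\frac n{\alpha-1}$, that a solution which is already known to be
$C^{1,\beta}$ up to the boundary satisfies $\nabla u(x_0)\cdot\bn_{x_0}=0$, where
\begin{equation}\label{dir}
\bn_{x_0}=\lim_{\delta\to0}\delta^{\alpha-n-1}\int_\Omega\int_\Omega(x-y)
(\varphi_\delta(x)-\varphi_\delta(y))\,k(x,y,x-y)\sd x\sd y
\end{equation}
and $\varphi_\delta(x)=(1-|x-x_0|/\delta)_+$. For $n\ge2$ this limit is assumed to exist
and to be non-zero. The authors conjectured that the boundary condition holds for
weak solutions, and they asked whether these belong to $H^\alpha$.

Progress since then concerns the regional fractional Laplacian $k=|z|^{-n-\alpha}$.
Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} proved H\"older continuity up to the
boundary with an exponent above $\alpha-1$. Fall \cite{F} obtained
$u\in C^{1,\alpha-1-n/p}(\overline\Omega)$ and $\partial_\nu u=0$, and Fall and
Ros-Oton \cite{FR} established sharp Schauder estimates. The last two works classify
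the solutions on a half-line by means of the Caffarelli-Silvestre extension, which
requires a pure power kernel. Inhomogeneous kernels have been treated for the exterior
Dirichlet problem (see \cite{RW,GR}). For problem \eqref{ell} with the kernels
\eqref{k1}--\eqref{k2}, we know of no boundary estimate beyond H\"older continuity.

Our main result proves the conjecture for every $\alpha\in(1,2)$ and every kernel for
which the limit \eqref{dir} exists. It follows from a sharper statement. Suppose that the
marginal of the kernel in the normal direction is nonincreasing near the origin. Then
solutions are Lipschitz continuous, and they are all differentiable at $x_0$ if and only
if an explicit scale-dependent conormal direction converges. If it converges at a power
rate, we obtain global $C^{1,\sigma}$ and $H^\alpha$ estimates. If it oscillates, both
can fail, so the question on $H^\alpha$ has a negative answer in the full class
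\eqref{k1}--\eqref{k2}.

The proof rests on a positivity property of the \emph{derivative} of one-dimensional
solutions (Lemma~\ref{L:mono}). It yields a Liouville theorem and Lipschitz continuous
correctors, with no explicit formula and no extension problem. A Tauberian argument
then shows that the mere existence of \eqref{dir} forces the monotonicity needed for
this. The convexity argument in Lemma~\ref{L:mono} adapts a classical one for the
positivity of equilibrium measures of convex kernels (cf.\ \cite{GSS}). The blow-up
scheme follows \cite{S,F}, and approximation by correctors, or by non-explicit half-line
solutions, goes back to \cite{AL} and \cite{RW}.

We do not know whether the Lipschitz estimate holds without the monotonicity
assumption. In particular, for $n=1$, where \cite{ABG} imposes no condition like
\eqref{dir}, we obtain the boundary condition only under that assumption. We also do not
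settle the separation problem for the logarithmic potential in three dimensions.

The results are stated in Section~\ref{S:tools}, together with some standard tools.
Section~\ref{S:half} solves the half-space problem and Section~\ref{S:approx} contains
the approximation argument. The main theorems are proved in Section~\ref{S:proof} and
applied to \eqref{CH} in Section~\ref{S:CH}.

\section{Basic tools and main results}\label{S:tools}

We denote by $\nu$ the \emph{inner} unit normal to $\partial\Omega$, by $d(x)$ the
distance of $x$ from $\partial\Omega$, and by $\bar x\in\partial\Omega$ a point nearest
to $x$. We write $x=(x',x_n)$, and $a\asymp b$ if $a/b$ lies between two positive
constants.

\subsection{Function spaces}

Set $[w]_U^2=\int_U\int_U|w(x)-w(y)|^2|x-y|^{-n-\alpha}\sd x\sd y$. If $U$ is $\Omega$ or
a ball, let
\[
\osc(u;x,r)=\inf_{\ell\text{ affine}}\Big(r^{-n}\int_{U\cap B_r(x)}|u-\ell|^2\Big)^{1/2}.
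\]
We use two known characterizations (see \cite{C} and \cite{HW}, respectively). For
$0<\sigma<1$,
\begin{align}
\|u\|_{C^{1,\sigma}(\overline U)}&\asymp\|u\|_{L^2(U)}+\sup_{x\in U,\,r>0}r^{-1-\sigma}\osc(u;x,r),\label{camp}\\
\|u\|_{H^\alpha(U)}^2&\asymp\|u\|_{L^2(U)}^2+\int_U\int_0^1\osc(u;x,r)^2\frac{\sd r}{r^{1+2\alpha}}\sd x.\label{dorr}
\end{align}

\subsection{Assumptions and main results}

For $x_0\in\partial\Omega$ the frozen kernel $k_{x_0}(z)=k(x_0,x_0,z)$ is even. With
$\nu=\nu(x_0)$ and $s>0$ we define
\begin{equation}\label{jN}
j_{x_0}(s)=\int_{\{z\cdot\nu=s\}}k_{x_0}\sd S,\qquad
N_{x_0}(s)=\int_{\{z\cdot\nu>s\}}z\,k_{x_0}(z)\sd z,\qquad
b_{x_0}(s)=\frac{N_{x_0}(s)}{N_{x_0}(s)\cdot\nu}.
\end{equation}
Then $j_{x_0}\asymp s^{-1-\alpha}$ and $|N_{x_0}|\asymp N_{x_0}\cdot\nu\asymp s^{1-\alpha}$.
The bounded vector $b_{x_0}(s)$ is the conormal direction at scale $s$.

\begin{assumption}
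We say that (M) holds at $x_0$ if $j_{x_0}$ is nonincreasing on some interval $(0,s_0]$.
It holds \emph{uniformly} if one $s_0$ serves for all $x_0\in\partial\Omega$. For
$0<\sigma<\alpha-1$, we say that (R$_\sigma$) holds if (M) holds uniformly and there are
vectors $b_{x_0}(0)$ with $|b_{x_0}(s)-b_{x_0}(0)|\le Cs^\sigma$ for all
$x_0\in\partial\Omega$ and $s>0$.
\end{assumption}

If $g\in L^p(\Omega)$ with $p>\frac n{\alpha-1}$, the solutions of \eqref{ell} are
continuous on $\overline\Omega$ (see Section~\ref{S:op}). Differentiability at a boundary
point is meant relative to $\overline\Omega$.

\begin{theorem}\label{T:conj}
Let $u$ solve \eqref{ell} with $g\in L^p(\Omega)$, $p>\frac n{\alpha-1}$. Suppose that the
limit \eqref{dir} exists at $x_0\in\partial\Omega$. Then $\bn_{x_0}\cdot\nu<0$, the
function $u$ is differentiable at $x_0$, and
\[
\nabla u(x_0)\cdot\bn_{x_0}=0 .
\]
\end{theorem}

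\begin{theorem}\label{T:lip}
Let $u$ solve \eqref{ell} with $g\in L^p(\Omega)$, $p>\frac n{\alpha-1}$.
\begin{enumerate}
\item[(i)] If {\rm(M)} holds uniformly, then
$\|u\|_{C^{0,1}(\overline\Omega)}\le C(\|g\|_{L^p}+\|u\|_{L^2})$.
\item[(ii)] If {\rm(M)} holds at $x_0$ and $b_{x_0}(0)=\lim_{s\to0}b_{x_0}(s)$ exists, then
$u$ is differentiable at $x_0$ and $\nabla u(x_0)\cdot b_{x_0}(0)=0$.
\item[(iii)] If {\rm(M)} holds at $x_0$ and this limit does not exist, then there is
$g\in C^\infty(\overline\Omega)$ for which the solution is not differentiable at $x_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:reg}
Let {\rm(R$_\sigma$)} hold and let $u$ solve \eqref{ell}.
\begin{enumerate}
\item[(i)] If $g\in L^p(\Omega)$ and $\sigma\le\alpha-1-\frac np$, then
\[
\|u\|_{C^{1,\sigma}(\overline\Omega)}\le C(\|g\|_{L^p}+\|u\|_{L^2}),\qquad
\nabla u(x_0)\cdot b_{x_0}(0)=0\quad\forall\,x_0\in\partial\Omega .
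\]
\item[(ii)] If $g\in L^2(\Omega)$ and $\sigma>\alpha-\frac32$, then
$\|u\|_{H^\alpha(\Omega)}\le C(\|g\|_{L^2}+\|u\|_{L^2})$. If $\alpha>\frac32$, the boundary
condition holds in the sense of traces.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:ex}
Condition (R$_\sigma$) holds for all $\sigma<\alpha-1$ in the following cases.

(a) $k_{x_0}(z)=\omega(x_0,z/|z|)|z|^{-n-\alpha}$. Then $j_{x_0}$ is a pure power and
$b_{x_0}(s)$ is independent of $s$. It is parallel to
$\int_{\{\theta\cdot\nu>0\}}\theta(\theta\cdot\nu)^{\alpha-1}\omega(x_0,\theta)\sd S(\theta)$,
that is, to the gradient at $\nu$ of the Fourier symbol of the frozen operator.

(b) $k_{x_0}(z)=h_{x_0}(|z|)$ and $n\ge3$, with no condition on the profile beyond
\eqref{k1}--\eqref{k2}. Indeed, $b_{x_0}=\nu$, and
$j_{x_0}(s)=|S^{n-2}|\int_s^\infty h_{x_0}(r)\,r(r^2-s^2)^{(n-3)/2}\sd r$ is nonincreasing.
For $n\le2$ it suffices that $h_{x_0}$ is nonincreasing.

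Also, (M) holds uniformly whenever $r^{n-1}k_{x_0}(r\theta)$ is nonincreasing in $r$ for
all $x_0$ and $\theta$. An example for Theorem~\ref{T:lip}(iii) is given in
Remark~\ref{R:counter}.
\end{remark}

\subsection{Results on nonlocal operators with measurable kernels}\label{S:op}

Let $D$ be $\R^n_+$ or $\R^n$, and $D_r=D\cap B_r$. Let $V_r$ consist of the functions in
$H^{\alpha/2}(D)$ which vanish outside a compact subset of $B_r$. They need not vanish on
$\partial D$. For a function $w$ and a functional $T$ on $V_r$ we set
\begin{gather*}
\|w\|_{(r)}=\Big(\frac1{|D_r|}\int_{D_r}w^2\Big)^{1/2},\qquad
\Tail(w,r)=r^\alpha\int_{D\setminus B_r}\frac{|w(y)|}{|y|^{n+\alpha}}\sd y,\\
|T|_{(r)}=r^{(\alpha-n)/2}\sup\{|\langle T,\varphi\rangle| : \varphi\in V_r,\ [\varphi]_D\le1\}.
\end{gather*}
A kernel $J$ on $D\times D$ is \emph{admissible} if it is measurable, symmetric, and
$J(x,y)\asymp|x-y|^{-n-\alpha}$ with fixed constants. We write $\E_J$ for its form on $D$
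and $\langle\LL_Jw,\varphi\rangle=\E_J(w,\varphi)$. This is defined for $\varphi\in V_r$
if $w\in H^{\alpha/2}(D_r)$ has a finite tail. If $w^\rho(x)=w(\rho x)$ and
$J^\rho(x,y)=\rho^{n+\alpha}J(\rho x,\rho y)$, then
$|\LL_{J^\rho}w^\rho|_{(r)}=|\LL_Jw|_{(\rho r)}$.

We recall three standard estimates. By Sobolev's inequality,
\begin{equation}\label{sob}
|h|_{(r)}\le Cr^\alpha\Big(r^{-n}\int_{D_r}|h|^q\Big)^{1/q}\qquad
\text{for }q>q_0:=\max\Big\{1,\frac{2n}{n+\alpha}\Big\}.
\end{equation}
Testing with $\zeta^2w$, for a cut-off function $\zeta$, gives Caccioppoli's inequality
\begin{equation}\label{cacc}
r^{(\alpha-n)/2}[w]_{D_r}\le C\big(\|w\|_{(2r)}+\Tail(w,2r)+|\LL_Jw|_{(2r)}\big).
\end{equation}
Finally, if $\LL_Jw=h$ on $V_1$ and $p>\frac n{\alpha-1}$, then for some $\eps>0$
\begin{equation}\label{DG}
\|w\|_{C^\eps(\overline{D_{1/2}})}\le C\big(\|w\|_{(1)}+\Tail(w,1)+\|h\|_{L^p(D_1)}\big).
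\end{equation}
For $D=\R^n$ and $h=0$ this is the De Giorgi-Nash theorem of \cite{DKP}. The general
right-hand side is handled as usual, by comparison with $\LL_J$-harmonic replacements and
Stampacchia's $L^\infty$-bound. The half-space reduces to $\R^n$ by even reflection, with
the admissible kernel
\[
J(x^+,y^+)\,\frac{|x-y|^{-n-\alpha}}{|x-y|^{-n-\alpha}+|x-y^*|^{-n-\alpha}},
\qquad x^+=(x',|x_n|),\quad y^*=(y',-y_n).
\]
Stampacchia's truncation also gives $\|u\|_{L^\infty}\le C(\|g\|_{L^p}+\|u\|_{L^2})$ for
solutions of \eqref{ell}. By \eqref{DG} in local charts, $u\in C(\overline\Omega)$.

Let $\KK$ be the class of even measurable $k_0(z)$ which obey the two-sided bound in
\eqref{k1}. If $D=\R^n_+$, we define $j,N,b$ from $k_0$ and $\nu=e_n$ as in \eqref{jN}, and
we require in addition that $j$ is nonincreasing on $(0,\infty)$. The class $\KK$ is scale
invariant. It is compact for the weak$^*$ convergence of $|z|^{n+\alpha}k_0$ in $L^\infty$,
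and under this convergence $N$ converges pointwise.

\begin{lemma}\label{L:comp}
Let $k_m\to k_\infty$ in $\KK$, and let $J_m$ be admissible with
$|x-y|^{n+\alpha}|J_m(x,y)-k_m(x-y)|\to0$ locally uniformly. Let $\gamma<\alpha$ and
suppose that, for every $R\ge1$,
\[
\|v_m\|_{(R)}\le CR^\gamma,\qquad \limsup_{m\to\infty}|\LL_{J_m}v_m|_{(R)}<\infty .
\]
Then a subsequence converges in $L^2_\loc(\overline D)$ to some
$v\in H^{\alpha/2}_\loc(\overline D)$, and
$\E_{J_m}(v_m,\varphi)\to\E_{k_\infty}(v,\varphi)$ for all $\varphi\in C_c^\infty(\overline D)$.
\end{lemma}

\begin{proof}
Compactness follows from \eqref{cacc}. In $\E_{J_m}(v_m,\varphi)$, the region
$|x-y|<\delta$ contributes $O(\delta^{1-\alpha/2})$ and the region $|x-y|>R$ contributes
$O(R^{\gamma-\alpha}+R^{-\alpha})$, uniformly for large $m$. In between, $v_m$ converges
strongly and the kernels converge weakly$^*$.
\end{proof}

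\section{The half-space problem}\label{S:half}

\subsection{Case $n=1$}

Let $j\asymp s^{-1-\alpha}$ be nonincreasing, and let $\E_j,\LL_j$ correspond to the kernel
$j(|x-y|)$ on $\R_+$. The space
$X_R=\{\psi\in H^{\alpha/2}(\R_+):\psi=0\text{ on }[R,\infty)\}$ is a Hilbert space with
inner product $\E_j$. It embeds into $C([0,R])$ because $\alpha>1$, and
$C_c^\infty([0,R))$ is dense in it.

\begin{lemma}\label{L:mono}
Let $h\in L^1(0,R)$ be nonnegative and nonincreasing, and let $F(x)=\int_0^xh$. Let
$\phi\in X_R$ solve $\E_j(\phi,\psi)=-\int_0^Rh\psi$ for all $\psi\in X_R$. Then $\phi$ is
nondecreasing and
\begin{equation}\label{incr}
\phi(2x)-\phi(x)\le Cx^{\alpha-1}F(x)\qquad\text{for }0<x<R,
\end{equation}
with $C$ independent of $R$ and $h$.
\end{lemma}

\begin{proof}
Set $\kappa(s)=\int_s^\infty j$ and $G(s)=\int_s^\infty\kappa\asymp s^{1-\alpha}$. For
$\phi,\psi\in X_R\cap H^1(\R_+)$ we write increments as integrals of derivatives and
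obtain
\[
\E_j(\phi,\psi)=\int_0^R\!\!\int_0^RK(x,y)\phi'(y)\psi'(x)\sd y\sd x,
\]
where
\[
K(x,y)=\int_0^{\min\{x,y\}}\!\!\int_{\max\{x,y\}}^\infty j(t-s)\sd t\sd s
=G(|x-y|)-G(\max\{x,y\})\ge0 .
\]
Hence $K$ defines a bounded, symmetric, positive semidefinite operator on $L^2(0,R)$. If
$v$ is bounded, then $Kv$ is continuous on $[0,R]$ and $Kv(0)=0$. Moreover:
\begin{itemize}
\item on $(0,y)$ the function $K(\cdot,y)$ is convex, and $K(x,y)\ge x\kappa(y)$;
\item on $(y,\infty)$ it is nonincreasing and convex, since
$\partial_xK=\kappa(x)-\kappa(x-y)$ and $\partial_x^2K=j(x-y)-j(x)\ge0$.
\end{itemize}
The last inequality is where the monotonicity of $j$ enters.

For $\eps>0$, let $v$ minimize $\frac\eps2\|v\|_{L^2}^2+\frac12(Kv,v)-(F,v)$ among all
$v\ge0$ in $L^2(0,R)$. The variational inequality reads $\eps v=(F-Kv)_+$. Thus $v$ is
bounded and $Kv-F$ is continuous, with value $0$ at $x=0$.

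We claim that $Kv\le F$. Otherwise, let $(x_1,x_2)$ be a component of
$\{x\in(0,R):Kv>F\}$. On this interval $v=0$, so $Kv$ is convex, while $F$ is concave.
Also $Kv=F$ at $x_1$. If $x_2<R$, then $Kv=F$ at $x_2$ too, which contradicts convexity.
If $x_2=R$, then $v=0$ to the right of $x_1$. In this case $Kv-F$ is nonincreasing on
$(x_1,R)$, which is again a contradiction.

Therefore $\eps v+Kv=F$. The nondecreasing function $\phi_\eps(x)=-\int_x^Rv$, extended by
zero, satisfies
\[
\eps\int_0^R\phi_\eps'\psi'+\E_j(\phi_\eps,\psi)=\int_0^RF\psi'=-\int_0^Rh\psi
\qquad\forall\,\psi\in X_R\cap H^1(\R_+).
\]
Taking $\psi=\phi_\eps$ bounds $\eps\|\phi_\eps'\|_{L^2}^2+\E_j(\phi_\eps,\phi_\eps)$. Hence
$\phi_\eps\to\phi$ weakly in $X_R$, and so pointwise. Finally,
\[
x\kappa(2x)\big(\phi_\eps(2x)-\phi_\eps(x)\big)\le Kv(x)\le F(x),
\]
which gives \eqref{incr}.
\end{proof}

For a pure power $j$, the next result is due to Fall \cite{F}.

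\begin{lemma}\label{L:liou1}
Let $u\in H^{\alpha/2}_\loc([0,\infty))$ satisfy $\LL_ju=0$ and $\|u\|_{(R)}\le CR^\gamma$
for all $R\ge1$, where $0<\gamma<\alpha$. Then $u$ is constant.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{flat}
|u(x)-u(0)|\le Cx^\alpha\sup_{R\ge1}R^{-\gamma}\|u\|_{(R)}\qquad\text{for }0<x\le\tfrac12,
\end{equation}
with $C$ depending only on $\alpha$, $\gamma$ and the bounds on $j$. Indeed, applying
\eqref{flat} to $u(R\,\cdot)$ gives $|u(x)-u(0)|\le CR^{\gamma-\alpha}x^\alpha$, and we let
$R\to\infty$. We normalize the supremum to be $1$. Then $|u(x)|\le C(1+x)^\gamma$, by
\eqref{cacc} and Sobolev's embedding.

We first show that $u$ is bounded in $H^{1+\alpha}(\frac14,3)$. Let $U$ be the extension
of $u$ by zero, and let $\A$ be the operator on $\R$ with kernel $j(|z|)$. Then
$\A U=\kappa u$ in $(0,\infty)$. Write $j=j_1+j_2$ with $j_2=\min\{j,j(10^{-2})\}$, and
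let $\A_1$ be the operator with kernel $j_1(|z|)$. Extending $j_2$ evenly, we have
\[
\A_1U=\big(\kappa-\|j_2\|_{L^1(\R)}\big)u+j_2*U\qquad\text{in }(0,\infty).
\]
The total variation of $j_2$ on $\{|z|\ge t\}$ is $O((1+t)^{-1-\alpha})$, so $j_2*U$ is
locally Lipschitz. The operator $\A_1$ has range $10^{-2}$, and its symbol $a$ satisfies
$1+a(\xi)\asymp(1+|\xi|)^\alpha$ and $|a'(\xi)|\le C(1+|\xi|)^{\alpha-1}$. Thus its
commutator with a cut-off function maps $H^t(\R)$ into $H^{t-\alpha+1}(\R)$. Inverting
$1+\A_1$, we see that local $H^t$-regularity of $u$, with $t\ge0$, improves to local
$H^{\min\{t+1,1+\alpha\}}$-regularity on a slightly smaller interval. Three such steps
prove the claim.

Now let $\zeta$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$,
and set $W=(1-\zeta)U$. Then $\zeta u\in X_1$ and
\[
\E_j(\zeta u,\psi)=-\int_0^1h\psi\quad\forall\,\psi\in X_1,\qquad h=\A W-\kappa W .
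\]
By the previous step, $h$ is bounded in $H^1(0,1)$. It is therefore the difference of two
bounded, nonnegative, nonincreasing functions. We apply Lemma~\ref{L:mono} to each of them
and sum \eqref{incr} over dyadic scales. This gives \eqref{flat}.
\end{proof}

\subsection{Case $n\ge2$}

Let $D=\R^n_+$ and $k_0\in\KK$. Let $\varphi$ be Lipschitz with compact support in
$\overline D$, and set $\bar\varphi(s)=\int\varphi(x',s)\sd x'$. For $e\in\R^n$, and for
$v=v(x_n)$ in $H^{\alpha/2}_\loc$ with finite tail, we have
\begin{equation}\label{red}
\E_{k_0}(e\cdot x,\varphi)=-\int_De\cdot N(x_n)\,\varphi(x)\sd x,\qquad
\E_{k_0}(v,\varphi)=\E_j(v,\bar\varphi).
\end{equation}
To see this, restrict the integrals to $|x_n-y_n|>\delta$, use Fubini's theorem and the
oddness of $zk_0(z)$, and let $\delta\to0$. These identities also hold for $n=1$.

\begin{lemma}\label{L:corr}
There is a unique Lipschitz function $\chi\colon[0,\infty)\to\R^{n-1}$ such that
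$\chi(0)=0$ and $\LL_{k_0}(x_i+\chi_i(x_n))=0$ for $i<n$. Its Lipschitz constant is bounded
uniformly over $\KK$. If $k_m\to k_0$ in $\KK$, the corresponding functions $\chi$ converge
locally uniformly.
\end{lemma}

\begin{proof}
By \eqref{red} we have to solve $\LL_j\chi_i=N_i$, and we know that $\LL_js=-N_n$. The
bounds in \eqref{k1} give $|N_i'(s)|\le\Lambda sj(s)=-\Lambda N_n'(s)$ for a fixed
$\Lambda$. Hence the functions $h_\pm=\Lambda N_n\pm N_i$ are nonincreasing, nonnegative,
and bounded by $Cs^{1-\alpha}$.

Let $\phi_R^\pm$ be the solutions of Lemma~\ref{L:mono} with data $h_\pm$. By
\eqref{incr}, $0\le\phi_R^\pm(s)-\phi_R^\pm(0)\le Cs$ for all $s$ and $R$. Letting
$R\to\infty$ with Lemma~\ref{L:comp}, we find nondecreasing functions $\phi^\pm$ with
$0\le\phi^\pm(s)\le Cs$ and $\LL_j\phi^\pm=-h_\pm$. Lemma~\ref{L:liou1} now implies
$\phi^++\phi^-=2\Lambda s$. Since both summands are nondecreasing, both are Lipschitz with
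constant $2\Lambda$. We take $\chi_i=\phi^--\Lambda s$. Uniqueness follows from
Lemma~\ref{L:liou1}. The convergence follows from uniqueness, Lemma~\ref{L:comp} and the
Arzel\`a-Ascoli theorem.
\end{proof}

For $D=\R^n_+$ we set
\[
\PP(k_0)=\{a+\tau\cdot(x'+\chi(x_n)) : a\in\R,\ \tau\in\R^{n-1}\},
\]
and we call $\tau$ the \emph{slope}. If $n=1$, this space consists of the constants. For
$D=\R^n$ we let $\PP(k_0)$ be the space of affine functions. In all cases $\LL_{k_0}P=0$
for $P\in\PP(k_0)$. Separating the parts which are odd and even in $x'$, we see that
\begin{equation}\label{equiv}
\|P\|_{(r)}\asymp|P(0)|+r\Lip P\qquad\text{uniformly in }r>0,\ k_0\in\KK,\ P\in\PP(k_0).
\end{equation}

\begin{proposition}\label{P:liou}
Let $D$ be $\R^n_+$ or $\R^n$, let $k_0\in\KK$ and $0<\gamma<\alpha$. If
$v\in H^{\alpha/2}_\loc(\overline D)$ satisfies $\LL_{k_0}v=0$ and
$\|v\|_{(R)}\le CR^\gamma$ for $R\ge1$, then $v\in\PP(k_0)$.
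\end{proposition}

\begin{proof}
Let $\delta_ev=v(\cdot+e)-v$, where $|e|\le1$ and $D+e=D$. This is again a solution, and by
\eqref{cacc}
\[
\|\delta_ev\|_{(R)}\le CR^{-n/2}[v]_{D_{4R}}\le CR^{\gamma-\alpha/2}.
\]
By iteration, differences of order $m$ satisfy this bound with exponent
$\gamma-m\alpha/2$. They vanish as soon as this exponent is less than $-n/2$. If $D=\R^n$,
then $v$ is a polynomial, hence affine.

If $D=\R^n_+$, then $v$ is a polynomial in $x'$, of degree $m$ say, with coefficients
depending on $x_n$. The coefficients of degree $m$ are multiples of differences of order
$m$. Thus they are solutions depending on $x_n$ only, and they are constant by \eqref{red}
and Lemma~\ref{L:liou1}. If $m\ge2$, these constants vanish because $\gamma-m\alpha/2<0$.
Hence $v=\tau\cdot x'+v_0(x_n)$. It remains to apply Lemma~\ref{L:liou1} to
$v_0-\tau\cdot\chi$.
\end{proof}

\section{Approximation by entire solutions}\label{S:approx}

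Let $D$ be $\R^n_+$ or $\R^n$, and let $k_0\in\KK$. Let $J$ be admissible, with
\begin{equation}\label{close}
|J(x,y)-k_0(x-y)|\le\Lambda\min\{1,|x|+|y|\}\,|x-y|^{-n-\alpha}.
\end{equation}
Then
\begin{equation}\label{freeze}
|\LL_JP|_{(r)}\le Cr^\alpha\Lip P\qquad\text{for }P\in\PP(k_0),\ r\le1 .
\end{equation}
Indeed, for $\varphi\in V_r$ we estimate $\E_J(P,\varphi)-\E_{k_0}(P,\varphi)$. The region
$D_{2r}\times D_{2r}$ contributes at most $Cr[P]_{D_{2r}}[\varphi]_D$, which accounts for
$Cr^2\Lip P$ in \eqref{freeze}. The rest is at most
\[
C\Lip P\,\|\varphi\|_{L^1}\int_{\R^n}\min\{1,|y|\}|y|^{1-n-\alpha}\sd y,
\]
and the integral is finite because $1<\alpha<2$.

\begin{proposition}\label{P:decay}
Let $1<\gamma<\alpha$ and $0\le\rho\le\frac14$. Let $w\in H^{\alpha/2}(D_1)$ be extended by
zero, and suppose that
\[
\|w\|_{(1)}\le A,\qquad
|\LL_Jw|_{(r)}\le Ar^\gamma+\Lambda r^\alpha\|w\|_{(r)}\quad\text{for }\rho<r\le\tfrac12 .
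\]
Then there is $P\in\PP(k_0)$ such that
\[
|P(0)|+\Lip P\le CA,\qquad \|w-P\|_{(r)}\le CAr^\gamma\quad\text{for all }r>\rho .
\]
The constant depends only on $n,\alpha,\gamma,\Lambda$ and the two-sided kernel bounds. If
$\rho=0$, then $P$ is unique and depends linearly on $w$.
\end{proposition}

\begin{proof}
For dyadic $r$, let $P_r$ be the orthogonal projection of $w$ onto $\PP(k_0)$ in
$L^2(D_r)$, and set
\[
S(r)=A+\sup\{t^{-\gamma}\|w-P_t\|_{(t)} : t\ge r\text{ dyadic}\}.
\]
Then $S(1)\le2A$ and $S(r)\le S(r/2)\le CS(r)$. For dyadic $t\ge r$ we have
$\|P_{2t}-P_t\|_{(t)}\le CS(r)t^\gamma$. We sum these bounds, using \eqref{equiv} and
$\gamma>1$. For $r\le1$ this gives
\begin{equation}\label{tele}
\|w-P_r\|_{(t)}\le CS(r)t^\gamma\quad(t\ge r),\qquad |P_r(0)|+\Lip P_r\le CS(r).
\end{equation}
In particular, $\|w\|_{(t)}\le CS(r)$ for $r\le t\le1$.

We claim that there are $M$ and $r_1$, depending only on the listed quantities, such that
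\[
\rho<r\le r_1,\quad S(r)\ge MA\qquad\Longrightarrow\qquad S(r/2)=S(r).
\]
If not, there are sequences of data and radii with $r_m\to0$ and $A_m/S_m\to0$, where
$S_m=S(r_m)<S(r_m/2)$. Set
\[
v_m(x)=\frac{(w_m-P_{r_m})(r_mx)}{S_mr_m^\gamma},
\]
and denote the rescaled kernels by $J_m$ and $k_m$. By \eqref{tele},
$\|v_m\|_{(R)}\le CR^\gamma$ for $R\ge1$. By the hypothesis and \eqref{freeze}, for each
fixed $R\geq 1$ and large $m$,
\[
|\LL_{J_m}v_m|_{(R)}\le C_R\big(A_m/S_m+r_m^{\alpha-\gamma}\big)\to0 .
\]
Moreover, $v_m$ is orthogonal to $\PP(k_m)$ in $L^2(D_1)$, and $S(r_m/2)>S_m$ implies
\[
\|v_m\|_{(1/2)}\ge2^{-\gamma}(1-A_m/S_m).
\]
By Lemma~\ref{L:comp}, along a subsequence $k_m\to k_\infty$ and $v_m\to v\ne0$ in
$L^2(D_1)$, where $\LL_{k_\infty}v=0$ in $D$. Proposition~\ref{P:liou} gives
$v\in\PP(k_\infty)$. But $v$ is orthogonal to $\PP(k_\infty)$ by Lemma~\ref{L:corr}. This
contradiction proves the claim.

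By induction, $S(r)\le CA$ for all dyadic $r>\rho/2$. If $\rho>0$, we take $P=P_r$ with
$r\in(\rho/2,\rho]$. If $\rho=0$, we take $P=\lim_{r\to0}P_r$. Uniqueness, and hence
linearity, follows from \eqref{equiv} and $\gamma>1$.
\end{proof}

We next relate the corrector to the conormal direction. Write $b(s)=(b'(s),1)$.

\begin{lemma}\label{L:asym}
Let $D=\R^n_+$, $k_0\in\KK$ and $\xi\in\R^{n-1}$.
\begin{enumerate}
\item[(a)] As $s\to0$, we have $b'(s)\to\xi$ if and only if $\chi(s)/s\to-\xi$.
\item[(b)] If $|b'(s)-\xi|\le Cs^\sigma$ with $0<\sigma<\alpha-1$, then
$\|\chi(x_n)+\xi x_n\|_{(r)}\le Cr^{1+\sigma}$ for $r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel $r^{n+\alpha}k_0(r\,\cdot)$ has corrector $\chi(rs)/r$ and direction $b(rs)$.
Along any sequence $r\to0$ for which these kernels converge in $\KK$, both functions
converge to those of the limit kernel. For the limit kernel, \eqref{red} and uniqueness show
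that $\chi(s)\equiv-\xi s$ if and only if $b'(s)\equiv\xi$. The assertion follows by
compactness of $\KK$.

(b) The function $\eta(s)=\chi_i(s)+\xi_is$ satisfies
$\LL_j\eta=N_i-\xi_iN_n=O(s^{1+\sigma-\alpha})$. We use \eqref{sob} in dimension one, with
$q$ close to $1$, and apply Proposition~\ref{P:decay} to $\eta1_{(0,1)}$ with
$\gamma=1+\sigma$. The resulting $P$ is the constant $\eta(0)=0$.
\end{proof}

Finally, we record scale-invariant interior estimates for the original operator.

\begin{lemma}\label{L:int}
Let $x\in\Omega$, $d=d(x)$ and $B=B_{d/2}(x)$. Let $v\in H^{\alpha/2}(\Omega)$ satisfy
$\LL v=h$ weakly in $B$, and set
\[
\Theta=d^{-n/2}\|v\|_{L^2(B)}+d^\alpha\int_{\Omega\setminus B}\frac{|v(y)|}{|y-x|^{n+\alpha}}\sd y .
\]
\begin{enumerate}
\item[(a)] Let $1<\gamma<\alpha$, $\gamma\le\alpha-\frac np$ and
$A=\Theta+d^{\alpha-n/p}\|h\|_{L^p(B)}$. There is an affine $\ell$ with
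$d|\nabla\ell|\le CA$ and
$r^{-n/2}\|v-\ell\|_{L^2(B_r(x))}\le CA(r/d)^\gamma$ for $r\le d/2$.
\item[(b)] $\|v(x+d\,\cdot)\|_{H^\alpha(B_{1/32})}\le C(\Theta+d^{\alpha-n/2}\|h\|_{L^2(B)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(y)=v(x+\frac d2y)1_{B_1}(y)$, and let $J$ be the correspondingly rescaled kernel on
$\R^n\times\R^n$. By \eqref{k2} it satisfies \eqref{close}, as well as
\begin{equation}\label{shift}
|J(y+e,\tilde y+e)-J(y,\tilde y)|\le C|e|\,|y-\tilde y|^{-n-\alpha}.
\end{equation}
On $V_{1/2}$ we have $\LL_Jw=(\frac d2)^\alpha h(x+\frac d2\,\cdot)+O(|w|+\Theta)$. Hence (a)
follows from \eqref{sob} and Proposition~\ref{P:decay}.

For (b), let $\zeta\in C_c^\infty(B_{1/8})$ be equal to $1$ on $B_{1/16}$, and set
$z=\zeta w$. Then $\LL_Jz=h_1$ in $\R^n$, where
\[
h_1=\zeta\LL_Jw+w\LL_J\zeta
-\int_{\R^n}(\zeta(\cdot)-\zeta(y))(w(\cdot)-w(y))J(\cdot,y)\sd y .
\]
The function $\LL_J\zeta$ is bounded. By the Cauchy-Schwarz inequality and \eqref{cacc} on
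$B_{1/4}$, both $\|h_1\|_{L^2}$ and $\|z\|_{H^{\alpha/2}}$ are bounded by the right-hand side
of (b). Testing with $\delta_{-e}\delta_ez$ and using \eqref{shift}, we get
\[
c[\delta_ez]_{\R^n}^2\le\int h_1\,\delta_{-e}\delta_ez+C|e|^2[z]_{\R^n}^2 .
\]
We integrate against $|e|^{-n-\alpha}\sd e$ over $\eps<|e|<1$. With
$m_\eps(\xi)=\int_{\eps<|e|<1}(2-2\cos e\cdot\xi)|e|^{-n-\alpha}\sd e$, this gives
\[
c\int|\xi|^\alpha m_\eps|\hat z|^2\le\|h_1\|_{L^2}\|m_\eps\hat z\|_{L^2}+C[z]_{\R^n}^2 .
\]
Since $m_\eps$ is bounded and $m_\eps\le C|\xi|^\alpha$, we can absorb the factor
$\|m_\eps\hat z\|_{L^2}$. Letting $\eps\to0$ bounds $\|z\|_{H^\alpha}$.
\end{proof}

\section{Proof of Theorems~\ref{T:conj}--\ref{T:reg}}\label{S:proof}

Suppose that (M) holds at $x_0$. We choose coordinates with $x_0=0$ and $\nu=e_n$, and let
$D=\R^n_+$. The boundary is flattened by a volume preserving $C^2$-map
$\Phi(x)=(x',x_n+\omega(x'))$, with $\omega(0)=0$ and $\nabla\omega(0)=0$. After a dilation
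we may assume that $s_0\ge1$, that $\Phi(D_2)=\Omega\cap\Phi(B_2)$, and that
$|D\Phi(x)-I|\le\frac14|x|$ in $B_2$. If (M) holds uniformly, all constants below are
independent of $x_0$.

Let $k_0=k_{x_0}$ for $|z_n|\le1$, and $k_0=c_0|z|^{-n-\alpha}$ otherwise. Then $k_0\in\KK$.
For $s\le1$ its vector $N$ differs from $N_{x_0}$ by a constant, so that
\begin{equation}\label{bb}
b(s)=b_{x_0}(s)+O(s^{\alpha-1}).
\end{equation}
Set $J(x,y)=k(\Phi(x),\Phi(y),\Phi(x)-\Phi(y))$ on $D_1\times D_1$, and $J=k_0(x-y)$
elsewhere. By \eqref{k2}, $J$ satisfies \eqref{close}. For $u\in H^{\alpha/2}(\Omega)$ let
$w=(u\circ\Phi)1_{D_1}$. We identify functionals on $H^{\alpha/2}(\Omega)$ with their
pull-backs to $V_{1/2}$. The forms $\E$ and $\E_J$ differ only in the interactions with
points outside the chart. Hence
\begin{equation}\label{loc}
\LL_Jw=\LL u+h\quad\text{on }V_{1/2},\qquad |h|\le C\big(|w|+\|u\|_{L^2(\Omega)}\big).
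\end{equation}

\subsection{Proof of Theorem~\ref{T:lip}}

Fix $\gamma\in(1,\alpha-\frac np)$ and let $A=\|g\|_{L^p}+\|u\|_{L^2}$. By \eqref{loc} and
\eqref{sob}, Proposition~\ref{P:decay} applies with $\rho=0$. It gives
$P=u(x_0)+\tau\cdot(x'+\chi(x_n))$ with $|\tau|\le CA$ and $\|w-P\|_{(r)}\le CAr^\gamma$.

For $r\le\frac12$, the functions $w_r=(w(r\,\cdot)-u(x_0))/r$ satisfy
$\|w_r\|_{(R)}\le CAR^\gamma$ for $R\ge1$. They solve equations whose right-hand sides have
$L^p(D_1)$-norm at most $CAr^{\alpha-1-n/p}$. By \eqref{DG} they are uniformly H\"older
continuous in $D_{1/2}$. The equally rescaled functions $P$ are uniformly Lipschitz.
Interpolating between $C^\eps$ and $L^2$, we find $\eps'>0$ such that
\begin{equation}\label{expan}
\big|u(\Phi(x))-u(x_0)-\tau\cdot(x'+\chi(x_n))\big|\le CA|x|^{1+\eps'}\qquad\text{in }\overline{D_{1/4}} .
\end{equation}

(i) By \eqref{expan} and the boundedness of $u$, we have $|u(y)-u(x_0)|\le CA|y-x_0|$ for
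all $x_0\in\partial\Omega$ and $y\in\Omega$. Given $x\in\Omega$, we apply
Lemma~\ref{L:int}(a) to $v=u-u(\bar x)$, for which $\Theta\le CAd$. By \eqref{camp}, $u$ is
$C^1$ in $\Omega$, and $|\nabla u(x)|\le CA$.

(ii) By \eqref{bb}, Lemma~\ref{L:asym}(a) and \eqref{expan}, $u$ is differentiable at $x_0$.
If $b_{x_0}(0)=(\xi,1)$, its gradient is $(\tau,-\tau\cdot\xi)$, which is orthogonal to
$b_{x_0}(0)$.

(iii) Here necessarily $n\ge2$. By Lemma~\ref{L:asym}(a), the limit of
$\tau\cdot\chi(s)/s$ exists only for $\tau$ in a proper subspace of $\R^{n-1}$. In view of
\eqref{expan}, it suffices to show that every slope $\tau$ arises from some smooth $g$.

For $T\in H^{\alpha/2}(\Omega)^*$ put
$\|T\|_*=\|T\|_{(H^{\alpha/2})^*}+\sup_{r\le1/2}r^{-\gamma}|T|_{(r)}$. If
$\langle T,1\rangle=0$ and $\|T\|_*<\infty$, Proposition~\ref{P:decay} applies to the
mean-free solution of $\LL u=T$. Its slope $\tau(T)$ is linear in $T$, and
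$|\tau(T)|\le C\|T\|_*$.

Given $\tau$, choose a Lipschitz function $u_*$ on $\Omega$ with
$u_*\circ\Phi=\tau\cdot(x'+\chi(x_n))$ in $D_1$, and let $T=\LL u_*$. By \eqref{freeze} and
\eqref{loc} we have $|T|_{(r)}\le Cr^\alpha$, and clearly $\tau(T)=\tau$. Let $\zeta_\rho$ be
a standard cut-off function at scale $\rho$ around $x_0$. Since $n>\alpha$, Sobolev's
inequality shows that multiplication by $\zeta_\rho$ is bounded, uniformly in $\rho$, on
$H^{\alpha/2}(\Omega)$ and on $V_r$ with the norm $[\,\cdot\,]_D$. It follows that
$|\zeta_\rho T|_{(r)}\le C\min\{r,\rho\}^\alpha$ and
$\|\zeta_\rho T\|_*\le C\rho^{\alpha-\gamma}$.

Now let $g_m\in C^\infty(\overline\Omega)$ converge to $T$ in $H^{\alpha/2}(\Omega)^*$. For
fixed $\rho$, we have $(1-\zeta_\rho)g_m\to(1-\zeta_\rho)T$ in $\|\cdot\|_*$, because these
functionals all vanish in a fixed neighborhood of $x_0$. Subtracting mean values, we see
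that $T$ is a $\|\cdot\|_*$-limit of smooth mean-free functions. The slopes of such functions
therefore form a dense subspace of $\R^{n-1}$, which must be all of $\R^{n-1}$. \qed

\begin{remark}\label{R:counter}
Let $n\ge2$, $\nu(x_0)=e_n$ and
\[
k(x,y,z)=|z|^{-n-\alpha}\Big(1+\frac{z_1z_n}{2|z|^2}\sin\log|z|\Big).
\]
Then \eqref{k1}--\eqref{k2} hold, and $j_{x_0}$ is a pure power by oddness in $z_1$. In polar
coordinates we find
\[
N_{x_0}(s)\cdot e_1=\frac12\operatorname{Im}\Big(\frac{s^{1-\alpha+i}}{\alpha-1-i}
\int_{S^{n-1}_+}\theta_1^2\theta_n^{\alpha-i}\sd S\Big).
\]
The integral is a quotient of Gamma functions, so it does not vanish. Thus $b_{x_0}(s)$
oscillates, and for some smooth $g$ the solution $u$ is not differentiable at $x_0$.

If $\partial\Omega$ is flat near $x_0$, then \eqref{expan} holds uniformly at nearby boundary
points, with the same $\chi$. Hence the slope depends continuously on the point, and $u$ has
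no normal derivative on an open piece of $\partial\Omega$. For $\alpha>\frac32$ this excludes
$u\in H^\alpha(\Omega)$, since an $H^\alpha$-function is $C^1$ up to the boundary on almost
every normal line.
\end{remark}

\subsection{Proof of Theorem~\ref{T:conj}}

Let $x_0=0$ and $\nu=e_n$, and set $M(t)=e^{(\alpha-1)t}N_{x_0}(e^t)$. By \eqref{k2}, $M$ and
its first three derivatives are bounded, and $M_n\ge c>0$.

Let $I(\delta)$ be the expression under the limit in \eqref{dir}, and rescale $x$ and $y$ by
$\delta$. The integrand is dominated by
$C|\varphi_1(x)-\varphi_1(y)||x-y|^{1-n-\alpha}\in L^1(\R^{2n})$. By dominated convergence,
we may replace $\Omega$ by $\R^n_+$ and $k$ by $k_{x_0}$, with an error $o(1)$. The first
identity in \eqref{red}, which does not use monotonicity, then gives
\begin{align*}
I(\delta)&=-2\int_{\R^n_+}\delta^{\alpha-1}N_{x_0}(\delta x_n)\varphi_1(x)\sd x+o(1)\\
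&=-2\int_\R M(\log\delta+t)\Psi(t)\sd t+o(1),
\end{align*}
where $\Psi(t)=e^{(2-\alpha)t}\bar\varphi_1(e^t)$ is nonnegative and integrable. With
$\lambda=1-\alpha+i\xi$, polar coordinates give
\[
\int_\R e^{i\xi t}\Psi(t)\sd t=\int_{\R^n_+}x_n^\lambda(1-|x|)_+\sd x
=\frac{\pi^{(n-1)/2}\,\Gamma(\frac{\lambda+1}2)}
{\Gamma(\frac{\lambda+n}2)(\lambda+n)(\lambda+n+1)}\ne0
\qquad\forall\,\xi\in\R .
\]
By Wiener's Tauberian theorem \cite[Theorem 9.5]{R}, the translates of $\Psi$ span a dense
subspace of $L^1(\R)$.

Define $L\in\R^n$ by $\bn_{x_0}=-2L\int\Psi$. If $t_m\to-\infty$, a subsequence of
$M(t_m+\cdot)$ converges in $C^2_\loc$ to a bounded function $M_\infty$. Since $I(\delta)$
converges, $M_\infty-L$ annihilates all translates of $\Psi$. Hence $M_\infty\equiv L$. We
conclude that $M\to L$, $M'\to0$ and $M''\to0$ as $t\to-\infty$. In particular $L_n>0$, so
$\bn_{x_0}\cdot\nu<0$, and $b_{x_0}(s)\to L/L_n$.

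Finally, $j_{x_0}(s)=s^{-1-\alpha}\big((\alpha-1)M_n-M_n'\big)(\log s)$. Therefore
\[
s^{2+\alpha}j_{x_0}'(s)\to-(\alpha+1)(\alpha-1)L_n<0\qquad\text{as }s\to0 .
\]
Thus (M) holds at $x_0$, and Theorem~\ref{T:lip}(ii) applies. \qed

\subsection{Proof of Theorem~\ref{T:reg}}

Let $\gamma=1+\sigma$. Fix $q\in(q_0,2)$, with $q\le p$ in case (i). For
$x_0\in\partial\Omega$ set
\begin{gather*}
m(x_0,r)=\Big(r^{-n}\int_{\Omega\cap B_r(x_0)}|g|^q\Big)^{1/q},\\
A(x_0,\rho)=\|u\|_{L^2}+\sup_{\rho<r\le2\operatorname{diam}\Omega}r^{\alpha-\gamma}m(x_0,r).
\end{gather*}
We apply Proposition~\ref{P:decay} by means of \eqref{loc} and \eqref{sob}. In the resulting
$P$ we replace $\chi$ by its linear approximation, using Lemma~\ref{L:asym}(b) and
\eqref{bb}. We then undo the change of variables, using $|\Phi(x)-x|\le C|x|^2$. This gives
an affine function $\ell=\ell_{x_0,\rho}$ such that
\begin{equation}\label{aff}
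\begin{gathered}
\nabla\ell\cdot b_{x_0}(0)=0,\qquad|\nabla\ell|\le CA(x_0,\rho),\\
r^{-n/2}\|u-\ell\|_{L^2(\Omega\cap B_r(x_0))}\le CA(x_0,\rho)\,r^\gamma\qquad\text{for }r>\rho .
\end{gathered}
\end{equation}
For $\rho>\frac14$ we simply take $\ell=0$.

Let $x\in\Omega$, $d=d(x)$ and $y\in B_{d/2}(x)$. We claim that, for every affine $\ell$,
\begin{equation}\label{Lell}
\LL\ell(y)=-\nabla\ell\cdot N_{\bar x}\big((y-\bar x)\cdot\nu\big)+O(|\nabla\ell|).
\end{equation}
In the principal value $\int_\Omega(\tilde y-y)k(y,\tilde y,y-\tilde y)\sd\tilde y$ we first
replace $k(y,\tilde y,\cdot)$ by $k(y,y,\cdot)$, with an error $O(1)$. The ball $B_{d/2}(y)$
then drops out by evenness. Outside this ball we replace $k(y,y,\cdot)$ by $k_{\bar x}$,
with an error $O(d^{2-\alpha})$. Finally, we replace $\Omega$ by its tangent half-space $\Pi$
at $\bar x$. Both sets contain $B_d(x)$, so $|\tilde y-\bar x|\le4|\tilde y-y|$ on
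$\Omega\triangle\Pi$. The last error is thus at most
$C\int_{\Omega\triangle\Pi}|\tilde y-\bar x|^{1-n-\alpha}\sd\tilde y$, which is bounded
because $\partial\Omega$ is $C^2$. This proves \eqref{Lell}.

Now let $\rho\le d$, $\ell=\ell_{\bar x,\rho}$ and $v=u-\ell$. By \eqref{aff}, \eqref{Lell}
and (R$_\sigma$), the quantities in Lemma~\ref{L:int} satisfy
\begin{equation}\label{data}
\Theta\le CA(\bar x,\rho)d^\gamma,\qquad
|h-g|\le CA(\bar x,\rho)d^{\gamma-\alpha}\quad\text{in }B_{d/2}(x).
\end{equation}

(i) We take $\rho=0$. By H\"older's inequality,
$A(x_0,0)\le CA$ with $A=\|g\|_{L^p}+\|u\|_{L^2}$. We obtain $\osc(u;x,r)\le CAr^\gamma$,
from Lemma~\ref{L:int}(a) and \eqref{data} if $r\le d/2$, and from \eqref{aff} if $r>d/2$.
The estimate follows from \eqref{camp}. By \eqref{aff} we have
$\nabla u(x_0)=\nabla\ell_{x_0,0}$, which gives the boundary condition.

(ii) Let $A=\|g\|_{L^2}+\|u\|_{L^2}$ and $Q(x_0,\rho)=\rho^{\gamma-\alpha}A(x_0,\rho)$. We
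split the inner integral in \eqref{dorr} at $r=d(x)/128$. For larger $r$, \eqref{aff} gives
$\osc(u;x,r)\le Cr^\alpha Q(\bar x,r)$. For the smaller radii, set
\[
I(y)=\int_0^{d(y)/128}\osc(u;y,r)^2\frac{\sd r}{r^{1+2\alpha}} .
\]
We use Lemma~\ref{L:int}(b), then \eqref{data} with $\rho=d$, and \eqref{dorr} on
$B_{d/32}(x)$. This yields
\[
d^{-n}\int_{B_{d/64}(x)}I\le CQ(\bar x,d)^2+Cd^{-n}\int_{B_{d/2}(x)}g^2 .
\]
We integrate both bounds over $x\in\Omega$. Near the boundary we use the coordinates
$x=x_0+t\nu(x_0)$, $0<t<d_0$. Since $Q(x_0,\rho)\le CA$ for $\rho\ge d_0$, Fubini's theorem
gives
\[
\|u\|_{H^\alpha(\Omega)}^2\le CA^2+C\int_{\partial\Omega}\int_0^{d_0}Q(x_0,\rho)^2\sd\rho\sd S(x_0).
\]
Since $m(x_0,r)\le Cm(x_0,t)$ for $r\le t\le2r$, we have
\[
Q(x_0,\rho)^2\le C\rho^{2(\gamma-\alpha)}
\Big(A^2+\int_\rho^{d_0}r^{2(\alpha-\gamma)}m(x_0,r)^2\frac{\sd r}r\Big).
\]
The assumption $\sigma>\alpha-\frac32$ means that $2(\gamma-\alpha)>-1$. Therefore
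\[
\int_0^{d_0}Q(x_0,\rho)^2\sd\rho\le CA^2+C\int_0^{d_0}m(x_0,r)^2\sd r .
\]
Finally, $m(x_0,r)^q\le C\mathcal M(|g|^q1_\Omega)(x_0+r\nu)$, where $\mathcal M$ is the
Hardy-Littlewood maximal operator. As $\mathcal M$ is bounded on $L^{2/q}$, we conclude that
$\|u\|_{H^\alpha(\Omega)}\le CA$.

If $\alpha>\frac32$, we approximate $g$ in $L^2$ by bounded mean-free functions. The
corresponding solutions satisfy the boundary condition by (i). They converge to $u$ in
$H^\alpha(\Omega)$, so the traces of their gradients converge in $L^2(\partial\Omega)$. \qed

\section{Boundary conditions for the Cahn-Hilliard equation}\label{S:CH}

Let $n\le3$. As in \cite{ABG}, up to an affine change of variable, let
$f\in C([-1,1])\cap C^2(-1,1)$ satisfy $f''\ge-\theta$ and $f'(s)\to\pm\infty$ as
$s\to\pm1$. This includes the logarithmic potential. Set $\beta(s)=f'(s)+\theta s$.

Let $c_0\in H^{\alpha/2}(\Omega)$ have finite energy and mean value in $(-1,1)$. By the main
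theorem of \cite{ABG}, problem \eqref{CH} has a unique weak solution with $c(0)=c_0$. It
satisfies $c\in BC([0,\infty);H^{\alpha/2}(\Omega))$ and, for every $t_0>0$,
\[
\mu\in L^\infty(t_0,\infty;H^1(\Omega)),\quad
\beta(c)\in L^\infty(t_0,\infty;L^2(\Omega)),\quad
\partial_tc\in L^2(t_0,\infty;H^{\alpha/2}(\Omega)).
\]
For a.e.\ $t$, the function $c(t)$ solves \eqref{ell} with $g=\mu+\theta c-\beta(c)$.

\begin{theorem}\label{T:CH}
\begin{enumerate}
\item[(i)] For a.e.\ $t>0$, the function $c(t)$ is differentiable and satisfies
$\nabla c(x_0,t)\cdot\bn_{x_0}=0$ at every $x_0\in\partial\Omega$ where the limit \eqref{dir}
exists. If $n\le2$ or $\alpha>\frac32$, this holds for every $t>0$.
\item[(ii)] Let {\rm(R$_\sigma$)} hold for all $\sigma<\alpha-1$, as in Remark~\ref{R:ex}.
Then, for a.e.\ $t>0$, we have $c(t)\in C^{1,\sigma}(\overline\Omega)$ for all
$\sigma<\alpha-1$, and $\nabla c(x_0,t)\cdot b_{x_0}(0)=0$ on $\partial\Omega$. On every
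interval $[t_0,\infty)$, $t_0>0$, the solution is bounded in $H^\alpha(\Omega)$. It is also
bounded in $C^{1,\sigma}(\overline\Omega)$, for all $\sigma<\alpha-1$ if $n\le2$, and for
$\sigma=\alpha-\frac32$ if $n=3$ and $\alpha>\frac32$. In these two cases the boundary
condition holds for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $2\le p<\infty$ and $\beta_M=\max\{-M,\min\{\beta,M\}\}$. The function
$\psi=|\beta_M(c)|^{p-2}\beta_M(c)$ is a nondecreasing Lipschitz function of $c$, so
$\E(c,\psi)\ge0$. Testing with $\psi$ and letting $M\to\infty$, we obtain
\[
\|\beta(c)\|_{L^p}\le\|\mu+\theta c\|_{L^p},\qquad\text{hence}\qquad
\|g\|_{L^p}\le2\|\mu+\theta c\|_{L^p}.
\]
For a.e.\ $t$ we have $\Delta\mu=\partial_tc\in L^2(\Omega)$. Then
$\mu\in H^2(\Omega)\subset L^\infty(\Omega)$, and $g\in L^p(\Omega)$ for all $p<\infty$.

Moreover, the $H^1$-bound on $\mu$ bounds $\|\LL c(t)\|_{L^p}$ for a.e.\ $t\ge t_0$. Here $p$
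is any finite exponent if $n\le2$, and $p=6$ if $n=3$. By the continuity of $c$ in
$H^{\alpha/2}(\Omega)$ and weak compactness in $L^p$, the bound holds for every $t\ge t_0$.
Observe that $6>\frac3{\alpha-1}$ exactly when $\alpha>\frac32$. All assertions now follow
from Theorems~\ref{T:conj} and~\ref{T:reg}.
\end{proof}

\end{document}
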